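\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}

\begin{document}

\title{\textbf{Thin-Film Spreading and Aggregation in the Keller--Segel Model with Quadratic Diffusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Keller--Segel model with quadratic diffusion in $\R^N$ has a nontrivial steady state exactly when the chemotaxis rate $\chi$ exceeds $1$. We prove that the same threshold governs the dynamics, and we find the behavior at the threshold. If $\chi=1$, every solution with finite second moment spreads like $t^{1/(N+4)}$ and converges to the source-type solution of the fourth-order thin-film equation. If $\chi<1$, it converges to a Barenblatt solution. Both results hold in all dimensions, for a general class of kernels, without symmetry or smallness assumptions. If $\chi>1$, no solution decays. This holds for all kernels in the class with nonincreasing Fourier transform, and for these kernels it refutes a conjecture of Di Francesco and Jaafra. Finally, for the Keller--Segel kernel with $\chi>1$ and $N\ge2$, every radial solution converges to the compactly supported steady state that carries its whole mass.
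\end{abstract}

\section{Introduction and Main Results}
This paper is concerned with the large-time behavior of the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(u\nabla u-\chi u\nabla v),\quad v=K*u,& x\in\R^N,\ t>0,\\
u(x,0)=u_0(x)\ge0,& x\in\R^N,
\end{array}\right.
\end{equation}
where $\chi>0$ is the chemotaxis rate. The main example is the Bessel kernel $K=G$, for which $-\Delta v+v=u$. Then \eqref{eq} is the Keller--Segel model with quadratic cellular diffusion. Chen, Kong and Wang \cite{CKW} solved its stationary problem in the plane. There is no nontrivial steady state if $\chi\le1$. If $\chi>1$ there is exactly one for each mass, up to translation, and it is an explicit bump with compact support. Our question is what the time-dependent solutions do in each case.

Throughout, the kernel satisfies
\begin{equation}\label{K}
0\le K\in W^{1,1}(\R^N)\text{ is radial},\qquad \int K=1,\qquad \int\big(|x|^4K+|x||\nabla K|\big)<\infty .
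\end{equation}
We put $\sigma=\frac1{2N}\int|x|^2K$, so $\sigma=1$ for the Bessel kernel. The initial datum belongs to $L^1\cap L^\infty$, has mass $M>0$, and has a finite second moment. By a \emph{solution} we mean a nonnegative distributional solution
\[
u\in L^\infty(0,\infty;L^1\cap L^\infty),\qquad u^2\in L^2(0,T;H^1)\ \text{ for all }T>0,
\]
which is weakly continuous in $L^2$. For existence, uniform boundedness and uniqueness for the Bessel kernel and related kernels, see \cite{SK,BRB,BR,CLM}. Our proofs apply to any solution in this class.

\subsection{Chemotaxis Models with Quadratic Diffusion}
The stationary theory of \eqref{eq} is well developed. The threshold $\chi=1$ for the existence of minimizers and steady states was found by Bedrossian \cite{Be} and by Burger, Di Francesco and Franek \cite{BDF}. Steady states are radially decreasing \cite{CHVY} and unique \cite{DYY}.

Much less is known about the dynamics. For $N=1$ and smooth kernels, Di Francesco and Jaafra \cite{DJ} proved that solutions tend to zero almost everywhere when $\chi\le1$, with no rate or profile. For $\chi>1$ they proved a local stability result. They also conjectured, with numerical support, that sufficiently spread-out data still decay when $\chi>1$.

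The obstacle to global convergence is the possible escape of mass to infinity. It was overcome for the Newtonian kernel by Kim and Yao \cite{KY} for radial solutions, and by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} for all solutions in the plane. Shu treated symmetric solutions on the line \cite{S1} and proved tightness of radial solutions in the plane \cite{S2}. He assumes that the initial energy is subcritical and that the force is bounded below by a power of the distance. None of these results covers the exponentially small attraction of the Bessel kernel.

The thin-film equation $u_t=-\sigma\nabla\cdot(u\nabla\Delta u)$ is a known long-wave approximation of nonlocal models \cite{BT}. Elbar and Skrzeczkowski \cite{ES} justified such a limit on the torus, over finite time intervals and along subsequences. The source-type solution of this equation is due to Smyth and Hill \cite{SH}. It attracts strong solutions on the line \cite{CT} and variational solutions in any dimension \cite{MMS}. Weak solutions are not known to be unique, so these results do not by themselves determine the large-time behavior of \eqref{eq}.

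\subsection{Main Results}
For $\chi\le 1$ define an exponent $\gamma$ and a profile $F$ by
\begin{equation}\label{F}
\begin{array}{lll}
\gamma=\dfrac1{N+2},& F(y)=\dfrac{(b^2-|y|^2)_+}{2(1-\chi)(N+2)},&\text{if }\chi<1,\\[3mm]
\gamma=\dfrac1{N+4},& F(y)=\dfrac{(b^2-|y|^2)_+^2}{8\sigma(N+2)(N+4)},&\text{if }\chi=1,
\end{array}
\end{equation}
where $b$ is fixed by $\int F=M$. Then $t^{-N\gamma}F(t^{-\gamma}x)$ is the Barenblatt solution of $u_t=(1-\chi)\nabla\cdot(u\nabla u)$ in the first case. In the second case it is the Smyth--Hill solution of the thin-film equation.

\begin{theorem}\label{T1}
Let $N\ge1$ and $0<\chi\le1$. Every solution of \eqref{eq} satisfies
\[
\lim_{t\to\infty}\big\|t^{N\gamma}u(t^\gamma\,\cdot\,,t)-F\big\|_{L^p}=0\quad(1\le p\le2),\qquad
\lim_{t\to\infty}t^{-2\gamma}\!\int|x|^2u\,dx=\int|y|^2F\,dy .
\]
\end{theorem}

Thus at $\chi=1$ a second-order equation has fourth-order asymptotics, and the limit depends on the kernel only through $\sigma$. Above the threshold, decay is impossible. We write $B_x(\rho)$ for the ball with center $x$ and radius $\rho$.

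\begin{theorem}\label{T2}
Let $N\ge1$ and $\chi>1$, and assume that the Fourier transform $\hat K(k)$ is nonincreasing in $|k|$. For every solution of \eqref{eq}, the free energy $\int(u^2-\chi uv)$ becomes negative in finite time. Moreover, there are $t_0,\rho,\mu_0>0$ such that
\[
\sup_{x\in\R^N}\int_{B_x(\rho)}u(\cdot,t)\ge\mu_0\qquad\text{for all }t\ge t_0 .
\]
\end{theorem}

The hypothesis holds for the Bessel kernel. It also holds for the Gaussian, which belongs to the class considered in \cite{DJ}. For these kernels, $\|u(t)\|_{L^2}\to0$ if and only if $\chi\le1$, however widely the initial mass is spread.

To state the last theorem we recall the classification of steady states. The equation is homogeneous, so multiples of steady states are steady states.

\begin{proposition}[{\cite[Theorem 2.2]{CHVY}, \cite[Theorem 1.1]{DYY}}]\label{P}
Let $K=G$. If $0\le f\in L^1\cap L^\infty$, $f^2\in H^1_{\rm loc}$ and $\nabla f^2=2\chi f\nabla G*f$, then $f$ is radially nonincreasing about some point. Up to translation there is at most one such $f$ of unit mass.
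\end{proposition}

For $\chi>1$ we denote by $U$ this unit-mass state, centered at the origin. Its existence is known \cite{Be}, and also follows from Lemma \ref{Lsteady} below. Its support is a closed ball of finite radius $r_*$. Indeed, otherwise $U-\chi G*U$ would vanish identically, and integration would give $\chi=1$. In the plane, $U$ is a multiple of $J_0(\omega r)-J_0(\omega r_*)$ on its support, where $\omega=\sqrt{\chi-1}$ \cite{CKW}.

\begin{theorem}\label{T3}
Let $N\ge2$, $K=G$ and $\chi>1$. Every radial solution of \eqref{eq} satisfies
\[
\lim_{t\to\infty}\|u(\cdot,t)-MU\|_{L^p}=0\qquad(1\le p<\infty).
\]
\end{theorem}

Together these theorems describe all radial dynamics of the planar model in \cite{CKW}. The population spreads like $t^{1/4}$ if $\chi<1$ and like $t^{1/6}$ if $\chi=1$. It gathers into a single bump if $\chi>1$. Theorems \ref{T1} and \ref{T2} need no symmetry. We do not prove convergence for non-radial solutions when $\chi>1$; for them we obtain only Theorem \ref{T2}.

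\subsection{Spreading versus Aggregation}
With quadratic diffusion, the free energy and the time derivatives of the entropy and of the second moment are all quadratic forms in $u$. The proofs compare these three forms.

For $\chi\le1$, a scale-invariant product of the energy and the second moment is monotone up to an error, and the entropy shows that the error is integrable. It then suffices to classify the limits at well-chosen fixed times, so no theory of the thin-film evolution is needed. Normalizing by the second moment is a device from the study of nonlinear diffusion; see \cite{CT2}.

For $\chi>1$, the entropy dissipation is a multiple of the energy plus a nonnegative form. That form vanishes on a sphere in Fourier space, but it is coercive on nonnegative functions. A weighted version of this fact shows that distant rings of mass contract under their own attraction. The entropy was used on bounded domains in \cite{CCWWZ}. The step of first bounding the time integral of the mass in a fixed annulus follows Shu \cite{S1,S2}, although our proof of that bound is different.

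\subsection{Paper Organization}
Section \ref{S2} records the basic identities. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}. Section \ref{S6} contains three auxiliary facts. Positive constants $c,C$ may depend on $N$, $K$, $\chi$ and the solution, but not on time.

\section{Free Energy, Entropy and Second Moment}\label{S2}
We write $\hat f(k)=\int fe^{-ik\cdot x}dx$, and we include the factor $(2\pi)^{-N}$ in all integrals over $k$. Set
\[
\xi=u-\chi v,\qquad m(k)=1-\chi\hat K(k),
\]
so that $u_t=\nabla\cdot(u\nabla\xi)$ and $\hat\xi=m\hat u$. By \eqref{K}, $\hat K$ is real, radial and $C^4$. It tends to zero at infinity, and $|\hat K(k)|<1$ for $k\ne0$. The function $k\cdot\nabla\hat K$ is bounded, and as $k\to0$,
\begin{equation}\label{taylor}
\hat K=1-\sigma|k|^2+O(|k|^4),\qquad k\cdot\nabla\hat K=-2\sigma|k|^2+O(|k|^4).
\end{equation}
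Define the energy, the second moment, the entropy and two dissipations by
\begin{gather*}
E=\int u\xi=\int m|\hat u|^2,\qquad V=\int|x|^2u,\qquad H=\int u\log u,\\
D=\int u|\nabla\xi|^2,\qquad Q=\int\nabla u\cdot\nabla\xi=\int|k|^2m|\hat u|^2 .
\end{gather*}

\begin{lemma}\label{Lid}
Mass is conserved, and $u\in L^2(0,T;H^1)\cap C([0,T];L^2)$ for all $T$. The functions $E,V,H$ are locally absolutely continuous, with
\begin{equation}\label{id}
E'=-2D,\qquad H'=-Q,\qquad V'=-2\int u\,x\cdot\nabla\xi=\int(Nm+k\cdot\nabla m)|\hat u|^2 .
\end{equation}
If $\Psi\ge0$ is smooth and bounded, with bounded derivatives, then
\begin{equation}\label{went}
\frac d{dt}\int\Psi(u\log u-u)=-\int\Psi\nabla u\cdot\nabla\xi-\int u\log u\,\nabla\Psi\cdot\nabla\xi .
\end{equation}
\end{lemma}

The proof is in Section \ref{S6}. Since $E$ is bounded below and $Nm+k\cdot\nabla m$ is bounded,
\begin{equation}\label{basic}
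\int_0^\infty D\,dt<\infty,\qquad V'\le C\|u\|_2^2\le C .
\end{equation}
Gaussians minimize $H$ at given mass and second moment, and $H\le M\log\|u\|_\infty$. Hence
\begin{equation}\label{gibbs}
H\ge-\tfrac{NM}2\log V-C,\qquad V\ge c .
\end{equation}
Finally, $|\hat u(k)-M|\le|k|\sqrt{MV}$, so
\begin{equation}\label{low}
|\hat u(k)|\ge M/2\qquad\text{for }|k|\le\tfrac12\sqrt{M/V}.
\end{equation}

\section{Self-Similar Spreading}\label{S3}
In this section $\chi\le1$. Put $(s,a)=(0,1-\chi)$ if $\chi<1$, and $(s,a)=(1,\sigma)$ if $\chi=1$. Let $\beta=N+2s$, so that $\gamma=1/(\beta+2)$. The properties of $\hat K$ give
\begin{equation}\label{symbol}
c\min\{|k|,1\}^{2s}\le m(k)\le C\min\{|k|,1\}^{2s},\qquad |k\cdot\nabla m-2sm|\le C|k|^2m .
\end{equation}
Therefore $Q\ge0$, and by \eqref{id}, \eqref{gibbs} and \eqref{low},
\begin{equation}\label{vir}
V'=\beta E+\varepsilon\quad\text{with}\quad|\varepsilon(t)|\le CQ(t),\qquad\qquad E\ge cV^{-\beta/2}.
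\end{equation}

\subsection{An Almost Monotone Quantity}
We measure the distance of the velocity $-\nabla\xi$ from a dilation by
\[
W=\int u|\nabla\xi+\alpha x|^2,\qquad\text{where }\alpha=\frac{\beta E}{2V}.
\]

\begin{lemma}\label{Lmon}
There are $E_*,V_*>0$ with $\beta E_*=2\gamma V_*$ such that, as $t\to\infty$,
\[
t^{\beta\gamma}E\to E_*,\qquad t^{-2\gamma}V\to V_*,\qquad t\alpha\to\gamma .
\]
Moreover, there are times $t_n\to\infty$ at which $tQ\le C$ and $tW/E\to0$.
\end{lemma}

\begin{proof}
By \eqref{basic} and \eqref{gibbs},
\begin{equation}\label{Qlog}
\int_0^tQ=H(0)-H(t)\le C\log(2+t).
\end{equation}
Let $Y(t)=\beta\int_0^tE$. Then \eqref{vir} gives $|V-Y|\le C\log(2+t)$. Since $Y$ increases, the second part of \eqref{vir} yields
\[
Y(t)\ge ct\,\big(Y(t)+C\log(2+t)\big)^{-\beta/2}.
\]
Hence $Y\ge ct^{2\gamma}$ for large $t$, and $V/Y\to1$. Summing \eqref{Qlog} over dyadic intervals, we find
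\begin{equation}\label{err}
\int_0^\infty\frac{|\varepsilon|}V\,dt\le C\int_0^\infty\frac QV\,dt<\infty .
\end{equation}

Now let $\Lambda=EV^{\beta/2}$. Since $V'=2\alpha V+\varepsilon$, we have
\[
W=D-\alpha V'+\alpha^2V=D-\tfrac12\alpha V'-\tfrac12\alpha\varepsilon .
\]
Consequently
\begin{equation}\label{mono}
(\log\Lambda)'=-\frac2E\Big(D-\frac{\alpha V'}2\Big)=-\frac{2W}E-\frac{\beta\varepsilon}{2V}.
\end{equation}
By \eqref{err} and the bound $\Lambda\ge c$, the function $\Lambda$ has a limit $\Lambda_*\in(0,\infty)$, and $\int_0^\infty W/E\,dt<\infty$. Thus $Y'=(\beta\Lambda_*+o(1))Y^{-\beta/2}$. Integration gives the three limits, with $V_*^{1+\beta/2}=\beta\Lambda_*/(2\gamma)$ and $E_*=\Lambda_*V_*^{-\beta/2}$.

Finally, by \eqref{Qlog}, the set $\{t\ge1:tQ(t)\le C\}$ has infinite measure for $dt/t$ if $C$ is large. The function $tW/E$ is integrable for this measure. This gives the times $t_n$.
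\end{proof}

\subsection{Classification of the Profiles}
Call $h\in C^1([0,\infty))$ a \emph{cutoff} if $h$ and $h'$ are bounded and $h$ vanishes near $0$.

\begin{lemma}\label{Lclass}
Let $0\le f\in H^{s+1}$ have mass $M$, and put $\Xi=a(-\Delta)^sf$. Suppose that
\begin{equation}\label{prof}
\int\Xi\,\nabla\cdot\big(h(f)\mathbf b\big)=\gamma\int h(f)\,y\cdot\mathbf b
\end{equation}
for all cutoffs $h$ and all $\mathbf b\in C_c^\infty(\R^N;\R^N)$. Then $f=F$.
\end{lemma}

\begin{proof}
If $s=0$, then $a\nabla f=-\gamma y\mathbf 1_{\{f>0\}}$ almost everywhere. So $f$ is locally Lipschitz, and $af+\gamma|y|^2/2$ is constant on each component of $\{f>0\}$. Every component is therefore a ball centered at the origin, and $f=F$.

Let $s=1$ and $N=1$. Then $f\in C^1$, and $\sigma f'''=\gamma y$ on each component $(y_1,y_2)$ of $\{f>0\}$. The component is bounded because $f''\in L^2$, and $f=f'=0$ at its ends. Thus $f=\frac\gamma{24\sigma}(y-y_1)^2(y-y_2)^2$ there. The equation forces $y_1=-y_2$, so $f=F$.

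Let $s=1$ and $N\ge2$. We first show that $f$ is radial, by the classical device of differentiating along rotations. Let $X=y_i\partial_j-y_j\partial_i$ and $Z=Xf\in H^1_{\rm loc}$. Take $\mathbf b=\phi\,(y_ie_j-y_je_i)$ in \eqref{prof}, with $\phi\in C_c^\infty$. Since $X$ is antisymmetric and commutes with $\Delta$, we obtain
\[
0=\int\Delta f\;X\big(h(f)\phi\big)=\int\nabla Z\cdot\nabla\big(h(f)\phi\big).
\]
By mollification, the last integral vanishes for all compactly supported $\phi\in H^1\cap L^\infty$. We choose $\phi=\eta^2Z_\lambda$, where $\eta\in C_c^\infty$ and $Z_\lambda$ is $Z$ truncated at $\pm\lambda$. We choose $h=h_1(\cdot/\delta)$, where $h_1=0$ on $[0,1]$ and $h_1=1$ on $[2,\infty)$. Then
\[
|Z_\lambda|\,|\nabla h(f)|\le C|y|\,\frac{|\nabla f|^2}f\,\mathbf 1_{\{0<f<2\delta\}} .
\]
By \eqref{LV} below, the right side tends to zero in $L^2_{\rm loc}$ as $\delta\to0$. Also, $Z$ and $\nabla Z$ vanish almost everywhere on $\{f=0\}$. Letting $\delta\to0$ and then $\lambda\to\infty$, we get $\int\nabla Z\cdot\nabla(\eta^2Z)=0$. Hence
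\[
\int\eta^2|\nabla Z|^2\le4\int Z^2|\nabla\eta|^2 .
\]
Take $\eta=\eta_1(y/R)$, where $\eta_1=1$ on the unit ball. The right side is at most $C\int_{|y|>R}|\nabla f|^2$, which tends to zero as $R\to\infty$. So $Z$ is constant. It has zero mean on balls centered at the origin, so $Z=0$.

Thus $f$ is radial, and it is $C^1$ for $r=|y|>0$. On a component $(r_1,r_2)$ of $\{r>0:f>0\}$, equation \eqref{prof} says that $\sigma\Delta f-\gamma r^2/2$ is constant. Since $\Delta f\in L^2$, we have $r_2<\infty$, and then $f=f'=0$ at $r_2$.

Suppose $r_1>0$. Then also $f=f'=0$ at $r_1$. The function $r^{N-1}f'$ vanishes at both ends, and its derivative can change sign only from negative to positive. Hence $f'\le0$ on the component, which is impossible.

So the only component is an interval $(0,b)$. On it, $f$ is an even quartic polynomial in $r$ plus a multiple of the fundamental solution of $\Delta$. That multiple is zero because $f\in H^1$. The conditions $f(b)=f'(b)=0$ now give $f=F$.
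\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem \ref{T1}]
For $t\ge1$ put $L=t^\gamma$ and
\[
u^t(y)=L^Nu(Ly,t),\qquad\xi^t(y)=L^\beta\xi(Ly,t),\qquad m_L(k)=L^{2s}m(k/L).
\]
Then $\hat\xi^t=m_L\hat u^t$. The symbol $m_L$ is comparable to $\min\{|k|,L\}^{2s}$, and it converges locally uniformly to $a|k|^{2s}$. Write $\mathcal E(f)=a\int|k|^{2s}|\hat f|^2$. By Lemma \ref{Lmon},
\begin{equation}\label{resc}
\int|y|^2u^t\to V_*,\qquad\int m_L|\hat u^t|^2\to E_* .
\end{equation}
In particular, the family $u^t$ is tight. So any sequence of times has a subsequence along which $\hat u^t$ converges locally uniformly to the transform of a nonnegative measure of mass $M$.

\emph{Step 1: the limit along $t_n$.} Write $u_n=u^{t_n}$ and $\xi_n=\xi^{t_n}$, and let $f$ be a subsequential limit of $u_n$. At these times,
\begin{equation}\label{good}
\int|k|^2m_L|\hat u_n|^2=tQ\le C,\qquad\int u_n|\nabla\xi_n+t\alpha y|^2=L^\beta E\cdot\frac{tW}E\to0 .
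\end{equation}
The first bound shows that $u_n$ is bounded in $H^1$, that $\xi_n$ is bounded in $L^2$, and that $f\in H^{s+1}$. It also gives
\[
\int_{|k|>\rho}\big(m_L+|k|^{2s}\big)|\hat u_n|^2\le C\rho^{-2}\qquad(1\le\rho\le L).
\]
Hence $u_n\to f$ in $H^s$, and $\mathcal E(f)=E_*$.

Let $h$ be a cutoff. Since $h(u_n)^2\le Cu_n$, the second part of \eqref{good} implies
\[
\int\xi_n\nabla\cdot\big(h(u_n)\mathbf b\big)-t_n\alpha(t_n)\int h(u_n)\,y\cdot\mathbf b\to0 .
\]
If $s=0$, then $\xi_n\to af$ strongly in $L^2$ and $h(u_n)\to h(f)$ weakly in $H^1$. If $s=1$, then $\xi_n\to-a\Delta f$ weakly in $L^2$ and $h(u_n)\to h(f)$ strongly in $H^1$. In both cases we obtain \eqref{prof}. So $f=F$ by Lemma \ref{Lclass}, and $E_*=\mathcal E(F)$.

Put $\Xi_F=a(-\Delta)^sF$. Multiplying $F(\nabla\Xi_F+\gamma y)=0$ by $y$ and integrating gives $\beta\mathcal E(F)=2\gamma\int|y|^2F$. Since $\beta E_*=2\gamma V_*$, we conclude that $V_*=\int|y|^2F$.

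\emph{Step 2: arbitrary times.} Let $f$ be the limit of $u^t$ along any sequence $t\to\infty$. By \eqref{resc} and Fatou's lemma, $f\in H^s$, $\mathcal E(f)\le\mathcal E(F)$ and $\int|y|^2f\le\int|y|^2F$. By \eqref{F}, the function $\Xi_F+\gamma|y|^2/2$ is constant on the support of $F$, and is at least that constant elsewhere. Since $f\ge0$ has mass $M$,
\begin{align*}
0&\ge\mathcal E(f)-\mathcal E(F)+\gamma\int|y|^2(f-F)\\
&=\mathcal E(f-F)+2\int\Big(\Xi_F+\frac\gamma2|y|^2\Big)(f-F)\ \ge\ \mathcal E(f-F).
\end{align*}
Thus $f=F$, and $\hat u^t\to\hat F$ locally uniformly as $t\to\infty$.

The functions $\sqrt{m_L}\,\hat u^t$ converge pointwise to $\sqrt a\,|k|^s\hat F$, and their $L^2$ norms converge by \eqref{resc}. Hence they converge in $L^2$. As $m_L\ge c$ for $|k|\ge1$, it follows that $u^t\to F$ in $L^2$. Tightness gives convergence in $L^1$, and interpolation completes the proof.
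\end{proof}

\section{Persistence of Aggregation}\label{S4}
From now on $\chi>1$. The next lemma is a form of Wiener's observation on positive definite functions. It is where the sign of $u$ enters.

\begin{lemma}\label{Lpos}
Let $p(k)\ge0$ be bounded below by a positive constant near the origin and outside some ball. Then there is $c>0$ such that $\int p|\hat f|^2\ge c\|f\|_2^2$ for all nonnegative $f\in L^2$.
\end{lemma}

\begin{proof}
Suppose $p\ge c$ for $|k|\le\delta$ and for $|k|\ge\rho$. Choose a nonzero Schwartz function $\phi\ge0$ with $\hat\phi$ supported in $B_0(\delta)$. For every $q\in\R^N$ we have $|(e^{iq\cdot x}\phi)*f|\le\phi*f$, and so
\[
\int|\hat\phi(k-q)|^2|\hat f|^2\le\int|\hat\phi|^2|\hat f|^2\le C\int_{|k|\le\delta}|\hat f|^2 .
\]
Since $\hat\phi(0)>0$, summing over finitely many $q$ gives $\int_{|k|\le\rho}|\hat f|^2\le C\int_{|k|\le\delta}|\hat f|^2$.
\end{proof}

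\begin{proof}[Proof of Theorem \ref{T2}]
The symbol $m$ is nondecreasing in $|k|$, with $m(0)<0$ and $m\to1$ at infinity. Choose $\omega>0$ such that $m=0$ on $|k|=\omega$. Lemma \ref{Lpos} applies to $p=(|k|^2-\omega^2)m$, and gives
\begin{equation}\label{key}
H'=-\omega^2E-\int p|\hat u|^2\le-\omega^2E-c\|u\|_2^2 .
\end{equation}
Suppose that $E(t)\ge0$ for all $t$. Then $V'\le-CH'$ by \eqref{basic} and \eqref{key}. With \eqref{gibbs} this gives $V\le C+C\log(2+V)$, so $V$ is bounded. Now \eqref{gibbs} shows that $H$ is bounded below, and \eqref{low} shows that $\|u\|_2\ge c$. This contradicts \eqref{key}.

Hence $E(t_0)<0$ for some $t_0$. For $t\ge t_0$ we then have
\[
\chi M\|v\|_\infty\ge\chi\int uv\ge|E(t_0)|>0 .
\]
Split $K=K_1+K_2$, where $K_1$ is bounded and supported in some ball $B_0(\rho)$, and $\|K_2\|_1$ is small. Then
\[
\|v\|_\infty\le\|K_1\|_\infty\sup_x\int_{B_x(\rho)}u+\|K_2\|_1\|u\|_\infty ,
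\]
and the last assertion follows.
\end{proof}

\section{Convergence of Radial Solutions}\label{S5}
In this section $N\ge2$, $K=G$, $\omega^2=\chi-1$, and $u$ is radial. We write $r=|x|$.

A ball of fixed radius far from the origin has many disjoint rotated copies. So the balls provided by Theorem \ref{T2} stay in a bounded region. After shifting time and decreasing $\mu_0$, we may assume that
\begin{equation}\label{core}
\int_{B_0(R_0)}u(\cdot,t)\ge\mu_0\qquad\text{for all }t\ge0 .
\end{equation}
We enlarge $R_0$ so that $R_0\ge r_*+1$ and so that the estimates of Section \ref{S63} apply. They give
\begin{equation}\label{vbound}
|\log v|\le Cr,\qquad|(G*f)_r|\le2\,G*f\qquad\text{for }r\ge R_0,
\end{equation}
for every radial $0\le f\in L^1\cap L^\infty$. For a parameter $R\ge2R_0+2$, let
\[
\mathcal A=\{R\le r\le R+1\},\qquad\mathcal O=\{r>R+1\}.
\]
In this section, constants $c,C$ are independent of $R$, while $C_R$ may depend on it.

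\subsection{The Mass in an Annulus}
We consider only times at which $u(t)\in H^1$.

\begin{lemma}\label{Lsteady}
Suppose $D(t_n)\to0$. Along a subsequence, $u(t_n)\to\mu U$ in $L^1_{\rm loc}$ and $v(t_n)\to\mu\,G*U$ in $C^1_{\rm loc}$, for some $\mu\in[\mu_0,M]$.
\end{lemma}

\begin{proof}
We have $\|\frac12\nabla u^2-\chi u\nabla v\|_2^2\le\|u\|_\infty D$, and $\nabla v$ is bounded. So $u(t_n)^2$ is bounded in $H^1$, and a subsequence of $u(t_n)$ converges boundedly almost everywhere to a radial function $f$. By elliptic regularity, $v(t_n)\to G*f$ in $C^1_{\rm loc}$. Thus $\nabla f^2=2\chi f\nabla G*f$, and $f$ has mass at least $\mu_0$ by \eqref{core}. Proposition \ref{P} applies.
\end{proof}

\begin{lemma}\label{Lann}
For almost every $t$ we have $\int_{\mathcal A}u\le C_RD$.
\end{lemma}

\begin{proof}
Otherwise there are times $t_n$ with $\int_{\mathcal A}u(t_n)>nD(t_n)$. Then $D(t_n)\to0$, and we pass to the subsequence of Lemma \ref{Lsteady}. We work at time $t_n$ with $n$ large, and primes denote derivatives in $r$.

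The function $G*U$ has a strictly negative derivative for $r>r_*$. So $P=-\chi v$ satisfies $P'\ge2\kappa$ on $[R-2,R+1]$, where $\kappa>0$ is independent of $n$. Since $u(t_n)\to0$ in $L^1$ on this interval, there is $r_1\in[R-2,R-1]$ with $u(r_1)\le\kappa$. Recall that $\xi=u+P$. Define
\[
\lambda=P(r_1)+\kappa,\qquad g=(\xi-\lambda)_+,\qquad p=(P-\lambda)_+,\qquad\Pi=\int_P^\xi(\tau-\lambda)_+(\tau-P)\,d\tau .
\]
Then $\Pi\ge0$, $\Pi(r_1)=0$, and $\Pi'=gu\xi'-\frac12P'(g^2-p^2)$. Integrating over $[r_1,R+1]$ gives
\[
\kappa\int(g^2-p^2)\,dr\le\Big(\int g^2u\,dr\Big)^{1/2}\Big(\int u\,\xi'^2\,dr\Big)^{1/2}.
\]
Where $p=0$ we have $g^2u\le\|u\|_\infty(g^2-p^2)$. Where $p>0$ we have $g^2-p^2=u(g+p)$, so $g^2u\le\|g\|_\infty(g^2-p^2)$. It follows that $\int(g^2-p^2)\,dr\le C_RD$.

On $[R,R+1]$ we have $p\ge\kappa$, and hence $g^2-p^2\ge2\kappa u$. Thus $\int_{\mathcal A}u\le C_RD$ with a constant independent of $n$, a contradiction.
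\end{proof}

All errors produced in the annulus will be bounded by
\[
\mathcal R(t)=D+\int_{\mathcal A}u\,(1+\log^2u).
\]
For $T\ge2$, separating the cases $u\ge T^{-2}$ and $u<T^{-2}$ gives $u\log^2u\le Cu\log^2T+C/T$. By Lemma \ref{Lann} and \eqref{basic},
\begin{equation}\label{Rint}
\int_0^\infty\!\!\int_{\mathcal A}u\,dx\,dt<\infty,\qquad\int_0^T\mathcal R\,dt\le C_R\log^2T .
\end{equation}

\subsection{A Lyapunov Functional for the Outer Rings}
Let $0\le\theta\le1$ be smooth and radial, with $\theta=0$ for $r\le R$ and $\theta=1$ on $\mathcal O$. Let $\psi=R^{-1}\psi_1(r/R)$. Here $\psi_1>0$ is smooth and constant near $0$, with $\psi_1(\tau)\le1/\tau$ everywhere and equality for $\tau\ge1$. Thus $\psi\le1/r$, with equality for $r\ge R$, and
\[
|\nabla\psi|\le C\psi/R,\qquad|\nabla^2\psi|\le C\psi/R^2 .
\]
We separate the outer mass and its potential from the rest:
\[
w=\theta u,\qquad z=G*w,\qquad v_0=v-z=G*\big((1-\theta)u\big).
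\]
On $\mathcal O$, the function $v_0$ is a nonnegative multiple of $G$. So $\Delta v_0=v_0$ and $-\partial_rv_0\ge v_0\ge0$ there. Define
\begin{gather*}
\Phi=\int\theta ru,\qquad\mathcal H=\int\theta^2\psi\,(u\log u-u),\qquad\mathcal G=\int_{\mathcal O}u\,|\partial_rv_0|,\\
\mathcal I=\int\psi\,(w^2-\chi z^2-\chi z_r^2),\qquad\mathcal N=\int\psi\,(w^2+z^2+z_r^2).
\end{gather*}
The weighted energy $\mathcal I$ has no sign. It will appear with opposite signs in $\Phi'$ and $\mathcal H'$.

We use repeatedly that $u$, $v$, $z$, and the gradients and Laplacians of $v$ and $z$, are bounded. Since $w=z-\Delta z$, integration by parts gives, for bounded radial Lipschitz $q$,
\begin{equation}\label{stress}
\int q\,wz_r=-\frac12\int\Big(q_r+\frac{N-1}rq\Big)z^2+\frac12\int\Big(q_r-\frac{N-1}rq\Big)z_r^2 .
\end{equation}

\begin{lemma}\label{Lmom}
$\Phi'\le\frac{N-1}2\,\mathcal I-\chi\mathcal G+C_R\mathcal R$.
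\end{lemma}

\begin{proof}
We have $\Phi'=\frac12\int u^2\Delta(\theta r)+\chi\int u\,(\theta r)_r\,v_r$. The contributions of $\mathcal A$ are bounded by $C_R\int_{\mathcal A}u$. Hence
\[
\Phi'\le\frac{N-1}2\int\psi w^2+\chi\int wz_r-\chi\mathcal G+C_R\mathcal R .
\]
Now apply \eqref{stress} with $q=1$, and use $\psi\le1/r$.
\end{proof}

\begin{lemma}\label{Lent}
If $R$ is large, then $\mathcal H'\le-\omega^2\mathcal I-c\,\mathcal N+\frac CR(\mathcal N+\mathcal G)+C_R\mathcal R$.
\end{lemma}

\begin{proof}
By \eqref{went}, $\mathcal H'=I_1+I_2$, where
\[
I_1=-\int\theta^2\psi\,\nabla u\cdot\nabla\xi,\qquad I_2=-\int u\log u\;(\theta^2\psi)_r\,\xi_r .
\]

\emph{Step 1: the main term.} Write
\[
I_1=-\int\theta^2\psi|\nabla u|^2-\chi\int u\,\nabla\cdot(\theta^2\psi\nabla v).
\]
Expand $|\nabla w|^2$ and integrate the term $\psi\theta\nabla\theta\cdot\nabla u^2$ by parts. This shows that $\int\theta^2\psi|\nabla u|^2$ and $\int\psi|\nabla w|^2$ differ by at most $C_R\int_{\mathcal A}u$. On $\mathcal O$ we have $\nabla\cdot(\psi\nabla v_0)=\psi v_0+\psi_r\partial_rv_0\ge0$. Hence, with $\zeta=w-\chi z$,
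\[
I_1\le-\int\psi\nabla w\cdot\nabla\zeta+C_R\mathcal R .
\]
We use $-\Delta z=w-z$ and the identity $\chi(w-z)=\zeta+\omega^2w$. Two integrations by parts give
\begin{align*}
\int\psi\nabla w\cdot\nabla\zeta&=\int\psi\big(|\nabla\zeta|^2+\zeta^2+\omega^2w\zeta\big)-\chi\int\zeta\,\nabla\psi\cdot\nabla z,\\
\int\psi w\zeta&=\mathcal I-\chi\int z\,\nabla\psi\cdot\nabla z .
\end{align*}
Therefore
\begin{equation}\label{I1}
I_1\le-\omega^2\mathcal I-\int\psi\zeta^2+\frac CR\,\mathcal N+C_R\mathcal R .
\end{equation}

\emph{Step 2: coercivity.} Lemma \ref{Lpos} with $p=(|k|^2-\omega^2)^2$ shows that $\|f\|_{H^2}\le C\|(\Delta+\omega^2)f\|_2$ for all nonnegative $f\in H^2$. Apply this to $f=\sqrt\psi\,z$, and note that $\zeta=-(\Delta+\omega^2)z$. The bounds on the derivatives of $\psi$ give
\[
\sqrt{\mathcal N}\le C\|f\|_{H^2}+\frac CR\sqrt{\mathcal N}\le C\|\sqrt\psi\,\zeta\|_2+\frac CR\sqrt{\mathcal N}.
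\]
So $\int\psi\zeta^2\ge c\,\mathcal N$ when $R$ is large.

\emph{Step 3: the logarithmic terms.} It remains to prove that $I_2\le\frac CR(\mathcal N+\mathcal G)+C_R\mathcal R$. The part of $I_2$ containing $\theta_r$ is at most $C_R\mathcal R$, by the Cauchy--Schwarz inequality. The rest is $J_1+J_2+J_3$, where
\[
J_1=-\int\theta^2\psi_r\,u\log u\;u_r,\quad J_2=\chi\int\theta^2\psi_r\,u\log u\;\partial_rv_0,\quad J_3=\chi\int\theta^2\psi_r\,u\log u\;z_r .
\]
We will use that
\begin{equation}\label{uv}
\int_{\mathcal O}\psi\,uv=\int_{\mathcal O}\psi\,(wz+uv_0)\le\mathcal N+\mathcal G .
\end{equation}

For the first term, integration by parts gives
\[
J_1=\int\nabla\cdot(\theta^2\nabla\psi)\Big(\frac{u^2\log u}2-\frac{u^2}4\Big).
\]
On $\mathcal O$ we have $u|\log u|\le Cru+v$. Indeed, if $u\ge v$, then $|\log u|\le Cr$ by \eqref{vbound}. If $u<v$, then $u|\log u|\le u|\log v|+u\log(v/u)\le Cru+v$. Since $|\Delta\psi|\le C\psi/r^2$ on $\mathcal O$, we obtain
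\[
J_1\le\frac CR\int_{\mathcal O}\psi\,(u^2+uv)+C_R\mathcal R ,
\]
and \eqref{uv} gives the required bound.

For the second term, on $\mathcal O$ we have $\psi_r\,\partial_rv_0\ge0$ and $u\log u\le Cu$. So $J_2\le CR^{-2}\mathcal G+C_R\mathcal R$.

For the third term, the contribution of $\mathcal A$ is at most $C_R\mathcal R$. On $\mathcal O$ we write $\log u=\log(u/v)+\log v$. By \eqref{vbound}, $|z_r|\le2z\le2v$. Treating $u\ge v$ and $u<v$ separately, we find
\[
u\,|\log(u/v)|\,|z_r|\le2u^2+\sqrt{uv}\,|z_r|\le2u^2+uv+z_r^2 .
\]
By \eqref{uv}, the part containing $\log(u/v)$ is at most $\frac CR(\mathcal N+\mathcal G)$.

The part containing $\log v$ equals $\chi\int q\,wz_r$, up to an error $C_R\mathcal R$, where $q=-\tilde\theta\,r^{-2}\log v$. Here $\tilde\theta$ is a smooth radial function that vanishes for $r\le R/2$, equals $1$ for $r\ge R$, and satisfies $|\tilde\theta_r|\le C/R$. By \eqref{vbound},
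\[
|q_r|+|q|/r\le Cr^{-2}\mathbf 1_{\{r\ge R/2\}}\le C\psi/R .
\]
So \eqref{stress} bounds this part by $\frac CR\mathcal N$. Together with \eqref{I1} and Step 2, this proves the lemma.
\end{proof}

\subsection{No Mass Escapes}
\begin{proof}[Proof of Theorem \ref{T3}]
Let $A=(N-1)/(2\omega^2)$. The terms containing $\mathcal I$ in Lemmas \ref{Lmom} and \ref{Lent} cancel in $\Phi'+A\mathcal H'$. We fix $R$ so large that
\begin{equation}\label{lyap}
(\Phi+A\mathcal H)'\le-c\,\mathcal N+C_R\mathcal R .
\end{equation}
From now on constants may depend on $R$. Since $u\log u-u\ge-ru-e^{-r}$ and $r\psi\le1$, the functional $\mathcal H$ is bounded below. By \eqref{Rint},
\[
\sup_{0\le t\le T}\Phi(t)+\int_0^T\mathcal N\,dt\le C\log^2T\qquad(T\ge2).
\]
Choose $t\in[T/2,T]$ with $\mathcal N(t)\le CT^{-1}\log^2T$, and put $\rho=T^{1/(N+3)}$. For large $T$,
\[
\int w(\cdot,t)\le\Big(\int_{B_0(\rho)}\frac1\psi\Big)^{1/2}\mathcal N^{1/2}+\frac\Phi\rho\le C\,T^{-1/(N+3)}\log^2T .
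\]
Hence $\liminf_{t\to\infty}\int w=0$. On the other hand,
\[
\Big|\frac d{dt}\int w\Big|=\Big|\int\frac{u^2}2\Delta\theta+\chi u\nabla v\cdot\nabla\theta\Big|\le C\int_{\mathcal A}u,
\]
which is integrable in time by \eqref{Rint}. So $\int w$ has a limit, and therefore
\begin{equation}\label{tight}
\int_{\mathcal O}u(\cdot,t)\to0\qquad\text{as }t\to\infty .
\end{equation}

Let $t_n\to\infty$ be arbitrary. Choose $s_n\in[t_n,t_n+1]$ with $D(s_n)\to0$. By Lemma \ref{Lsteady} and \eqref{tight}, $u(s_n)\to MU$ in $L^1$, and hence in $L^2$. Since $E$ is monotone, $E(t)$ converges to the energy of $MU$.

Next, $\|u_t\|_{H^{-1}}^2\le CD$, so $u(t_n)-u(s_n)\to0$ in $H^{-1}$. Thus $u(t_n)\to MU$ weakly in $L^2$. By \eqref{tight}, the Fourier transforms converge locally uniformly. Therefore $\int uv=\int|\hat u|^2/(1+|k|^2)$ converges to its value at $MU$, and so does $\|u\|_2^2=E+\chi\int uv$. Hence $u(t_n)\to MU$ strongly in $L^2$. Convergence in every $L^p$, $1\le p<\infty$, follows from \eqref{tight} and the uniform bound on $u$.
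\end{proof}

\section{Appendix}\label{S6}
\subsection{Proof of Lemma \ref{Lid}}
The field $\nabla v$ is bounded in $L^2\cap L^\infty$, so $u_t\in L^2(0,T;H^{-1})$. We test the equation with $\eta(x/R)$ and with $|x|^2\eta(x/R)^2$, where $\eta\in C_c^\infty$ equals $1$ near the origin, and let $R\to\infty$. With Gronwall's inequality this gives conservation of mass, local boundedness of $V$, and
\[
V'=N\int u^2+2\chi\int u\,x\cdot\nabla v=N\int u^2+\chi\int u\,\big((x\cdot\nabla K)*u\big).
\]
The transform of $x\cdot\nabla K$ is $-N\hat K-k\cdot\nabla\hat K$, which yields the Fourier formula for $V'$. The bound on $V$ also bounds $\int u|\log u|$ locally in time.

For $0<\delta<1$ let $h_\delta(u)=\int_0^u\log\max\{\tau,\delta\}\,d\tau$. The function $h_\delta'(u)-\log\delta$ is a nondecreasing Lipschitz function of $u^2$ that vanishes near $0$. So it belongs to $L^2(0,T;H^1)$. The standard chain rule for degenerate parabolic equations (see \cite{AL}) gives
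\[
\frac d{dt}\int\Psi h_\delta(u)=-\int_{\{u>\delta\}}\Psi\big(|\nabla u|^2-\chi\nabla u\cdot\nabla v\big)-\int h_\delta'(u)\,\nabla\Psi\cdot\Big(\frac12\nabla u^2-\chi u\nabla v\Big).
\]
Taking $\Psi=1$ bounds $\nabla(u-\delta)_+$ in $L^2(\R^N\times(0,T))$, uniformly in $\delta$. Hence $u\in L^2(0,T;H^1)$. Letting $\delta\to0$ by dominated convergence gives \eqref{went} and $H'=-Q$.

Finally, $u\in L^2(0,T;H^1)\cap H^1(0,T;H^{-1})\subset C([0,T];L^2)$, and $m$ is a bounded real multiplier. Therefore $E'=2\langle u_t,\xi\rangle=-2D$. \qed

\subsection{An Inequality for Nonnegative Functions}
For $0\le f\in H^2(\R^N)$,
\begin{equation}\label{LV}
\int_{\{f>0\}}\frac{|\nabla f|^4}{f^2}\le C\int|\nabla^2f|^2 .
\end{equation}
This is known \cite{LiV}, and we recall the proof. For $0\le f\in C_c^\infty$ and $\delta>0$,
\[
I:=\int\frac{|\nabla f|^4}{(f+\delta)^2}=\int\frac{\nabla\cdot(|\nabla f|^2\nabla f)}{f+\delta}\le C\,I^{1/2}\|\nabla^2f\|_2 .
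\]
The general case follows by approximation and Fatou's lemma.

\subsection{Radial Bessel Potentials}\label{S63}
Let $N\ge2$ and $\nu=N/2-1$. In terms of modified Bessel functions, $G$ is a multiple of $r^{-\nu}\mathrm K_\nu(r)$. Let $g$ be the multiple of $r^{-\nu}\mathrm I_\nu(r)$ with $g(0)=1$. Then
\[
-\frac{G'}G=\frac{\mathrm K_{\nu+1}}{\mathrm K_\nu}\ge1,\qquad\lim_{r\to\infty}\frac{G'}G=-1,\qquad0\le\frac{g'}g=\frac{\mathrm I_{\nu+1}}{\mathrm I_\nu}\le1 .
\]
In particular, $|G'|\le2G$ and $G\ge e^{-2r}$ for $r\ge R_0$, if $R_0$ is large. For radial $0\le f\in L^1\cap L^\infty$, variation of constants gives
\begin{align*}
G*f(r)&=G(r)\int_{|y|<r}gf+g(r)\int_{|y|>r}Gf,\\
(G*f)'(r)&=G'(r)\int_{|y|<r}gf+g'(r)\int_{|y|>r}Gf .
\end{align*}
The second estimate in \eqref{vbound} follows at once. By \eqref{core}, we also get $\mu_0e^{-2r}\le v\le\|u\|_\infty$ for $r\ge R_0$, which is the first.

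\end{document}
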